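\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact elasticity of a planar crack front in a sample of arbitrary thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the elastic interactions along a planar crack front in a slab of arbitrary thickness, both in scalar elasticity and in three dimensional elasticity under tension. The interaction kernel is given exactly by an integral of the logarithm of the surface stiffness of the slab. The same kernel determines the second order response, and all higher orders follow from an explicit recursion. We show that clamped surfaces screen the interactions over a length equal to the thickness divided by $\pi$. Free surfaces do not screen them, and instead multiply their long-range tail by two in the scalar case and by four under tension. We also solve the stress transfer problem on the fuse lattice at any thickness, and prove that the cutoff observed under line loading grows in proportion to the crack length. Finally, we obtain the spectrum and the leading non-Gaussian correlations of a front pinned by weak striped disorder.
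\end{abstract}
\maketitle

\section{Introduction}

A crack that advances through a heterogeneous solid is held back by the tough regions and straightened by the elasticity of the surrounding material. This competition controls the strength of the sample and the statistics of its failure \cite{alava06}. When the crack is confined to a weak plane, the problem reduces to the motion of a line, and the sample enters through the variation of the energy release rate $G$ with the shape of that line.

In an infinite body, a modulation of the front with wavenumber $q$ changes $G$ by a relative amount proportional to $|q|$ \cite{rice85,gao89}. The corresponding $1/y^2$ interaction is the basis of depinning models of fracture \cite{ramanathan97,rosso02}. Second order corrections have been computed for static \cite{addabedia06,leblond12,vasoya13} and dynamic \cite{kolvin24} fronts. Experiments, however, are performed on plates, and the wavelengths of interest are often comparable with the thickness \cite{patinet13}.

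The effect of the thickness is understood analytically in the opposite limit of a thin plate. Legrand \emph{et al.} \cite{legrand11} found from Kirchhoff theory that the front is four times stiffer than in the bulk. Plate theory has since been carried to second order \cite{vasoya16} and applied to peeling \cite{xia12,ponson26}. Intermediate thicknesses were treated by finite elements \cite{legrand11,patinet11}. A related problem, the linear stability of a front in a confined incompressible film, was analyzed with the Wiener--Hopf method in Ref.~\cite{addabedia06b}.

A parallel line of work relies on scalar and lattice models \cite{zapperi00,zaiser09}. Barai, Nukala, Alava and Zapperi \cite{barai13} simulated the fuse model in a slab of thickness $H$ and found that the stress transfer along the front scales as $y^{-2}f(y/\xi_\parallel)$, with an exponentially decaying $f$ and a fitted length $\xi_\parallel$. This length was linear in $H$ when the load was applied on the outer planes, while it also depended on the crack length when the load was applied along the edges. To our knowledge, no exact expression is available at intermediate thickness for the kernel of either the tensile plate or the fuse slab, nor for its nonlinear corrections.

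Here we derive these expressions. We obtain the kernel in closed form at any thickness, together with the complete second order term and a recursion for higher orders. We then determine the sign and the range of the interactions, which turn out to depend qualitatively on the boundary conditions. An independent exact solution on the lattice confirms the scalar kernel and explains the cutoffs found in Ref.~\cite{barai13}.

\section{The model}

We consider a slab $|z|<h$ of thickness $H=2h$, whose middle plane is cracked in the region $x<a+\phi(y)$. The perturbation $\phi$ is smooth and periodic. By symmetry it is enough to study the upper half. Let $u(x,y)$ be the displacement of its lower face and $\sigma(x,y)$ the traction that produces it. In Fourier space $\hat\sigma=M(k)\hat u$, where $k$ is the modulus of the in-plane wavevector and
\begin{equation}
M(k)=\mu\,k\,m(kh)
\end{equation}
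is the surface stiffness. We discuss three cases:
\begin{align}
m_P(t)&=\coth t, \qquad m_L(t)=\tanh t, \nonumber\\
m_I(t)&=\frac{\sinh^2t-t^2}{\sinh t\cosh t+t}. \label{m}
\end{align}

The first two refer to scalar elasticity, the continuum limit of the fuse model. Under plane loading ($P$) the outer surface is clamped and the harmonic modes are $\sinh k(h-z)$. Under line loading ($L$) it is free and the modes are $\cosh k(h-z)$.

The third case ($I$) is an isotropic plate with free surfaces opened in mode I, for which $\mu=E/[2(1-\nu^2)]$. Each Fourier mode is a state of plane strain along its wavevector. With $\tau=k(h-z)$ and $t=kh$, the Airy function that leaves $\tau=0$ free of traction and $\tau=t$ free of shear has amplitude
\begin{align*}
\chi(\tau)={}&(\sinh t+t\cosh t)(\sinh\tau-\tau\cosh\tau)\\
&+t\sinh t\;\tau\sinh\tau .
\end{align*}
On the crack plane the normal stress and displacement have magnitudes $k^2\chi$ and $(1-\nu^2)k|\chi'''|/E$. Since $\chi(t)=\sinh^2t-t^2$ and $\chi'''(t)=-2(\sinh t\cosh t+t)$, we obtain $m_I$.

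In all cases $M$ is even, analytic near the real axis and positive for real $k\ne0$, and $\ln m$ decays exponentially at large $t$. At small wavenumbers $M\propto k^{2d}$, with $d=0,1,2$ for $P,L,I$ respectively.

By superposition, the load can be transferred to the crack faces. We thus impose $\sigma=\sigma_0(x)$ on the crack and $u=0$ ahead of it. The function $\sigma_0$ is held fixed and is smooth near the front. It is constant for plane loading, and is concentrated at $x=0$ for a line force. The crack is semi-infinite, and for $d>0$ no force or moment acts at infinity. We denote by $K_0(a)$ and $G_0(a)\propto K_0^2$ the stress intensity factor and the energy release rate of the straight front.

As usual in crack front perturbation theory, we assume that the solution depends smoothly on the amplitude of $\phi$, and that this holds term by term for the expansion of the opening in half-integer powers of the distance from the front. The lattice results of Sec.~\ref{sec:lattice} do not use this assumption.

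\section{Elastic interactions at arbitrary thickness}

Our main result is expressed in terms of the kernel
\begin{equation}
F(q)=\frac1\pi\int_{-\infty}^{\infty}dk\,
\ln\frac{M\big(\sqrt{k^2+q^2}\big)}{M(|k|)} .
\label{F}
\end{equation}
We also write $F$ for the operator that multiplies the Fourier mode $e^{iqy}$ by $F(q)$. For any thickness, the local energy release rate is
\begin{align}
G(y)={}&G_0(a+\phi)-G_0\,F\phi+G_0\,Q[\phi]\nonumber\\
&-G_0'\left[\tfrac12\phi F\phi+\tfrac14F(\phi^2)\right]+O(\phi^3),
\label{G}
\end{align}
where $G_0$ and $G_0'$ without argument are evaluated at $a$, and
\begin{equation}
Q[\phi]=\tfrac14(F\phi)^2+\tfrac12F(\phi F\phi)-\tfrac18F^2(\phi^2)-\tfrac14\phi F^2\phi .
\label{Q}
\end{equation}
The elastic constants cancel from Eq.~(\ref{F}), so the kernel of the tensile plate does not depend on Poisson's ratio.

To derive these equations we match the singularities at the front with a Wiener--Hopf solution, a strategy used for infinite bodies in Refs.~\cite{ramanathan97,norris07,kolvin24}. We first factorize the stiffness. For ${\rm Re}\,p>0$ define
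\begin{equation}
\Phi(p,q)=\sqrt{p+|q|}\,\exp\left[\frac{p}{2\pi}\int_{-\infty}^\infty
\frac{\ln m\big(h\sqrt{k^2+q^2}\big)}{k^2+p^2}\,dk\right].
\label{Phi}
\end{equation}
This function is analytic and has no zeros in the right half plane. By the Poisson formula, at $p=ik$ it satisfies
\begin{equation}
\mu\,\Phi(p,q)\Phi(-p,q)=M\big(\sqrt{k^2+q^2}\big).
\end{equation}
Moreover, $\Phi(p,0)\propto p^d$ at small $p$.

Because $\ln m$ decays exponentially, the exponent in Eq.~(\ref{Phi}) has an asymptotic expansion at large real $p$, which contains only odd powers of $1/p$. Using $\int dk\,\ln(1+q^2/k^2)=2\pi|q|$ to identify the first coefficient, we find
\begin{equation}
R\equiv\frac{\Phi(p,q)}{\Phi(p,0)}
=\exp\left[\frac{F(q)}{2p}-\frac{q^2}{4p^2}+O(p^{-3})\right].
\end{equation}
The term in $p^{-2}$ comes from the square root alone and does not depend on the thickness. As an operator in $y$, $R=1+r_1/p+r_2/p^2+\dots$, with
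\begin{equation}
r_1=\tfrac12F,\qquad r_2=\tfrac12r_1^2+\tfrac14\partial_y^2 .
\label{r}
\end{equation}
All the $r_j$ annihilate constants, since $R=1$ at $q=0$.

Next, set $X=a-x$ and write the opening near the front as
\begin{equation}
u\sim\sum_{j\ge0}A_j(y)\frac{(X+\phi)_+^{j+1/2}}{\Gamma(j+3/2)} .
\end{equation}
The normal distance from the front is $(X+\phi)/\sqrt{1+\phi'^2}$. Up to a constant factor, which we absorb in $K$, the stress intensity factor is therefore
\begin{equation}
K=A_0\,(1+\phi'^2)^{1/4}.
\label{KA}
\end{equation}
The transform $U=\int dX\,e^{-pX}u$ has the large $p$ expansion
\begin{equation}
U\sim e^{p\phi}\sum_{j\ge0}A_j\,p^{-j-3/2}.
\label{U}
\end{equation}

We now expand $u=\sum_n u^{(n)}$ in powers of the amplitude of $\phi$. For $n\ge1$, $u^{(n)}$ is a distribution supported in $X\ge0$. The load does not depend on $\phi$, so the corresponding traction is supported in $X\le0$. Denoting its transform by $\Sigma^{(n)}$, we have for each mode $q$
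\begin{equation}
\mu\,\Phi(p,q)\,U^{(n)}(p,q)=\Sigma^{(n)}(p,q)/\Phi(-p,q)
\end{equation}
on the imaginary axis. The left side is analytic for ${\rm Re}\,p>0$, the right side for ${\rm Re}\,p<0$, and both grow at most algebraically.

For $q\ne0$ the fields decay exponentially in $|X|$, and both sides are regular on the axis. For $q=0$ and $d>0$, the absence of loads at infinity means that $u^{(n)}$ grows at most as $X^{d-1}$. Then $U^{(n)}$ has a pole of order at most $d$ at the origin, which is canceled by the zero of $\Phi$, and both sides are again regular. By Liouville's theorem, $\Phi U^{(n)}$ is a polynomial in $p$. Hence \emph{the negative powers of $p$ in the expansion of $\Phi U$ do not depend on $\phi$}.

Let $\Pi$ be the projection on negative powers of $p$, and define
\begin{equation}
\alpha=\Phi(p,0)\sum_{j\ge0}A_jp^{-j-3/2}=\sum_{j\ge0}\alpha_j(y)\,p^{-j-1},
\end{equation}
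so that $\alpha_0=A_0$. Let $b=\sum_{j\geq0} b_jp^{-j-1}$ be the value of $\alpha$ at $\phi=0$. By Eq.~(\ref{U}), the statement just obtained reads
\begin{equation}
\Pi\left[R\,e^{p\phi}\alpha\right]=b .
\label{master}
\end{equation}
Since $R\alpha^{(n)}$ contains only negative powers, this equation is solved at all orders by $\alpha^{(0)}=b$ and
\begin{equation}
\alpha^{(n)}=-R^{-1}\,\Pi\,R\sum_{j=1}^n\frac{(p\phi)^j}{j!}\,\alpha^{(n-j)} .
\label{recursion}
\end{equation}
Each coefficient is obtained in a finite number of steps.

The first two orders are found most easily by writing $e^{p\phi}\alpha=\sum_{j\in\mathbb Z}w_jp^{-j-1}$, where $w_{-j}=O(\phi^j)$ for $j>0$. Equation~(\ref{master}) becomes
\begin{equation}
w_j+r_1w_{j-1}+r_2w_{j-2}+\dots=b_j,\qquad j\ge0 .
\label{w}
\end{equation}
Up to terms of third order, the definition of $w_j$ gives
\begin{align}
\alpha_0&=w_0-\phi w_1+\tfrac12\phi^2w_2,\nonumber\\
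w_{-1}&=\phi\alpha_0+\tfrac12\phi^2\alpha_1,\qquad w_{-2}=\tfrac12\phi^2\alpha_0 .
\label{aw}
\end{align}
At first order, Eqs.~(\ref{w}) and (\ref{aw}) yield
\begin{align*}
w_0&=b_0-b_0r_1\phi,\qquad w_1=b_1+b_0(r_1^2-r_2)\phi,\\
\alpha_0&=b_0-b_1\phi-b_0r_1\phi .
\end{align*}
At second order we then have $w_{-1}=b_0\phi-b_0\phi r_1\phi-\frac12b_1\phi^2$ and $w_{-2}=\frac12b_0\phi^2$. Inserting $w_0=b_0-r_1w_{-1}-r_2w_{-2}$ in Eq.~(\ref{aw}), we obtain
\begin{align}
\alpha_0={}&b_0-b_1\phi+\tfrac12b_2\phi^2-b_0r_1\phi+\tfrac12b_1r_1(\phi^2)\nonumber\\
&+b_0\left[r_1(\phi r_1\phi)-\tfrac12r_2(\phi^2)-\phi(r_1^2-r_2)\phi\right].
\end{align}
Taking $\phi$ constant shows that $b_0=K_0$, $b_1=-K_0'$ and $b_2=K_0''$. The derivative in $r_2$ contributes $-\frac18(\phi^2)''+\frac14\phi\phi''=-\frac14\phi'^2$ to the bracket, which cancels the slope factor in Eq.~(\ref{KA}). We are left with
\begin{align}
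K={}&K_0(a+\phi)-\tfrac12K_0F\phi-\tfrac14K_0'F(\phi^2)\nonumber\\
&+K_0\left[\tfrac14F(\phi F\phi)-\tfrac1{16}F^2(\phi^2)-\tfrac18\phi F^2\phi\right],
\end{align}
whose square gives Eqs.~(\ref{G}) and (\ref{Q}).

In Fourier space, with $\phi=\sum_q\phi_qe^{iqy}$, the quadratic term takes the symmetric form
\begin{equation}
Q_q=-\frac18\sum_{q_1+q_2=q}\lambda\big(F(q),F(q_1),F(q_2)\big)\phi_{q_1}\phi_{q_2},
\label{Qq}
\end{equation}
where
\begin{equation}
\lambda(A,B,C)=A^2+B^2+C^2-2(AB+BC+CA).
\end{equation}
The symmetry of $\lambda$ shows that $Q$ derives from an energy, as it must. For $H\to\infty$ we have $F=|q|$, and we recover Rice's formula \cite{rice85} and the known second order term, Eq.~(9) of Ref.~\cite{kolvin24}. The combination of operators in Eq.~(\ref{Q}) already appears in Ref.~\cite{kolvin24} for an infinite body. What is new here is that it holds in a slab, with the whole dependence on the thickness carried by Eq.~(\ref{F}).

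\section{Interaction range and crack front stability}

To analyze the kernel we introduce the local exponent of the stiffness, $\beta(k)=d\ln M/d\ln k$. Differentiating Eq.~(\ref{F}) and setting $k=q\tan\vartheta$, we get for $q>0$
\begin{equation}
F'(q)=\frac2\pi\int_0^{\pi/2}\beta(q/\cos\vartheta)\,d\vartheta .
\label{slope}
\end{equation}
With $s=kH$, Eq.~(\ref{m}) gives
\begin{equation}
\beta_{P}=1-\frac{s}{\sinh s},\quad
\beta_{L}=1+\frac{s}{\sinh s},\quad
\beta_I=1+\frac{\mathcal D}{2\mathcal N},
\end{equation}
where $\mathcal D=s^3(\cosh s-1)$ and $\mathcal N=(\cosh s-1-s^2/2)(\sinh s+s)$.

Clearly $\beta_P$ increases from 0 to 1 and $\beta_L$ decreases from 2 to 1. The exponent $\beta_I$ decreases strictly from 4 to 1. To see this, note that the coefficients of $s^j/j!$ in $\mathcal N$ and $\mathcal D$ vanish unless $j\ge5$ is odd. In that case $\mathcal D_j=j(j-1)(j-2)$ and
\begin{equation}
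\frac{\mathcal N_j}{\mathcal D_j}=\frac{2^{j-1}}{j(j-1)(j-2)}-\frac1{2j},
\end{equation}
which increases with $j$. Consequently
\[
\mathcal N'\mathcal D-\mathcal N\mathcal D'=\sum_{i<j}(j-i)(\mathcal N_j\mathcal D_i-\mathcal N_i\mathcal D_j)\frac{s^{i+j-1}}{i!\,j!}
\]
is positive for $s>0$.

It follows from Eq.~(\ref{slope}) that for $q>0$ all three kernels are increasing, $F_P$ is strictly convex, and $F_L$ and $F_I$ are strictly concave. Furthermore,
\begin{equation}
0<F_P<q<F_L<2q,\qquad q<F_I<4q .
\end{equation}
According to Eq.~(\ref{G}), a mode of the front is stable when $F(q)>G_0'/G_0$. There is thus at most one threshold wavenumber, and all the shorter wavelengths are stable.

The limiting forms of the kernel are
\begin{align}
F&=2d|q|+\frac{q^2}{\pi}\int_0^\infty\frac{\beta(k)-2d}{k^2}\,dk+o(q^2),\label{small}\\
F&=|q|-\frac2\pi\int_0^\infty\ln m(kh)\,dk+o(1),\label{large}
\end{align}
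for small and large $q$ respectively. The first follows from $F'-2d=(2q/\pi)\int_0^\infty dk\,(\beta-2d)/(k^2+q^2)$ and $\beta-2d=O(k^2)$. The second follows directly from Eq.~(\ref{F}). It shows that the relative correction to the bulk kernel decays only as $1/(|q|H)$.

For the tensile plate, Eq.~(\ref{small}) reads $F_I\simeq4|q|-\ell q^2$, with $\ell=\pi^{-1}\int_0^\infty dk\,(4-\beta_I)/k^2$. The leading term is the factor four of Ref.~\cite{legrand11}. The correction has a simple meaning. Expanding Eq.~(\ref{Phi}) and integrating by parts gives $\Phi(p,0)\propto p^2(1-\ell p+\dots)$. Since $1/\Phi(p,0)$ is the transform of the two dimensional weight function, a distant line force produces $K_0\propto a+\ell$. Thus $\ell$ is the classical crack length correction of the double cantilever beam, known to be $0.673\,h$ \cite{fichter83}.

In the scalar cases the integral can be evaluated. Inserting the partial fraction expansion $\beta_P=2\sum_{j\ge1}(-1)^{j+1}k^2/(k^2+k_j^2)$, with $k_j=j\pi/H$, in Eq.~(\ref{slope}), we obtain
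\begin{align}
F_P&=2\sum_{j\ge1}(-1)^{j+1}\left(\sqrt{q^2+k_j^2}-k_j\right),\label{FP}\\
F_L&=2|q|-F_P .\label{FL}
\end{align}
At long wavelengths $F_P\simeq(H\ln2/\pi)\,q^2$, so that under plane loading the front behaves as a string with a line tension $G_0H\ln2/\pi$.

In real space we write
\begin{equation}
F(q)=\int_{-\infty}^\infty dy\,\frac{f(y)}{\pi y^2}\,(1-\cos qy),
\label{real}
\end{equation}
so that $f(y)/\pi y^2$ is the interaction between two points of the front at distance $y$. Differentiating in $q$, inverting the sine transform and integrating by parts, we find
\begin{equation}
f(y)=1-\int_0^\infty F''(q)\,(1-\cos qy)\,dq .
\end{equation}
Hence $f(0)=1$ and, by the Riemann--Lebesgue lemma, $f(\infty)=2d$. Concavity implies $f_L>1$ and $f_I>1$ for all $y\neq0$. With free surfaces, the interaction is therefore stronger than in the bulk at every distance, and its $1/y^2$ tail is multiplied by two or by four.

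For plane loading we use the fact that $\sqrt{q^2+k_j^2}-k_j$ corresponds to $f=k_j|y|\,{\rm K}_1(k_j|y|)$, where ${\rm K}_1$ is the modified Bessel function. The scaling function of Ref.~\cite{barai13} is then
\begin{align}
f_P&=2\sum_{j\ge1}(-1)^{j+1}\frac{j|y|}{\xi_\parallel}\,
{\rm K}_1\!\left(\frac{j|y|}{\xi_\parallel}\right),\qquad \xi_\parallel=\frac H\pi,\nonumber\\
&\simeq\sqrt{2\pi|y|/\xi_\parallel}\;e^{-|y|/\xi_\parallel}\qquad(|y|\gg\xi_\parallel),
\end{align}
while $f_L=2-f_P$. The function $x{\rm K}_1(x)$ is decreasing, so the alternating series is positive.

The interaction is thus positive in all three cases and at any thickness. This is the condition for the no-passing property of the linear line model \cite{middleton92}. It also fixes the sign of the nonlinearity. By Eq.~(\ref{real}), $\sqrt{F(q)}$ is a weighted $L^2$ norm of $1-e^{iqy}$. For nonzero wavenumbers with $q_1+q_2+q_3=0$, the three numbers $\sqrt{F(q_i)}$ are therefore the sides of a nondegenerate triangle. If $\mathcal A$ is its area, Heron's formula gives
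\begin{equation}
\lambda\big(F(q_1),F(q_2),F(q_3)\big)=-16\mathcal A^2<0 .
\label{heron}
\end{equation}

\section{Stress transfer in the fuse lattice}
\label{sec:lattice}

We now turn to the quantity measured in Ref.~\cite{barai13}. Consider a cubic lattice of unit conductances, infinite along $y$, with $H=2N+1\geq3$ vertical bonds in each column, the central one being a fuse. The front is straight, and $v_0$ is the voltage across the first row of intact fuses. We remove one fuse from this row at fixed applied voltage, and denote by $J(y)$ the increase of the voltage across the other fuses of the row.

By antisymmetry we keep only the layers $z=0,\dots,N$ above the weak plane, where an intact fuse acts as a conductance 2 to the ground. Let $g(y)$ be twice the Green function of this network between two sites at distance $y$ that lie directly above the front row. Removing a fuse is a rank one change of the Kirchhoff matrix, so that
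\begin{equation}
J(y)/v_0=g(y)/[1-g(0)] .
\label{SM}
\end{equation}

The vertical modes of a column are $\cos\theta(z+\frac12)$ if its fuse is burnt and $\sin\theta(z+\frac12)$ if it is intact, with eigenvalue $4\sin^2(\theta/2)$. Under plane loading they vanish at $z=N$. This gives $\theta=l\pi/H$ with $1\le l\le H-1$, where $l$ is odd for burnt columns and even for intact ones. Under line loading the top layer is free. This gives $\theta=l\pi/(H+1)$ with $0\le l\le H$, where $l$ is even for burnt columns and odd for intact ones. We define $\kappa(\theta,q)\ge0$ by
\begin{equation}
\sinh^2(\kappa/2)=\sin^2(\theta/2)+\sin^2(q/2).
\label{kappa}
\end{equation}
For a semi-infinite crack and $y\neq0$, the exact stress transfer function is
\begin{align}
\frac{J(y)}{v_0}&=-\frac{\int_0^\pi S(q)\cos(qy)\,dq}{\int_0^\pi S(q)\,dq},\label{J}\\
\ln S(q)&=\sum_{\rm burnt}\kappa(\theta,q)-\sum_{\rm intact}\kappa(\theta,q).\label{S}
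\end{align}

In view of Eq.~(\ref{SM}), we only have to show that the Fourier transform of $g$ is $\hat g=1-S$. We use a ratio of determinants, in the spirit of Szeg\H{o}'s limit theorem. Fix $q\ne0$ and take $n$ burnt columns followed by $n'$ intact ones, grounded at both ends. The Kirchhoff matrix is block tridiagonal. Its off-diagonal blocks are $-1$, and its diagonal blocks are $2\cosh\hat\kappa_b$ or $2\cosh\hat\kappa_i$, where the symmetric matrices $\hat\kappa_{b,i}$ have the eigenvalues (\ref{kappa}). Taking a Schur complement across the front, its determinant is
\begin{equation}
Z(n,n')=Z_b(n)Z_i(n')\det\left[1-\Gamma_b(n)\Gamma_i(n')\right],
\end{equation}
where, for each type of column,
\[
Z_{b,i}(n)=\det\frac{\sinh(n+1)\hat\kappa}{\sinh\hat\kappa},\quad
\Gamma_{b,i}(n)=\frac{\sinh n\hat\kappa}{\sinh(n+1)\hat\kappa}.
\]
Burning the first intact column subtracts 2 from a single diagonal element. The matrix determinant lemma then gives $1-\hat g=Z(n+1,n'-1)/Z(n,n')$. As $n,n'\to\infty$, the matrices $\Gamma$ converge to $e^{-\hat\kappa}$, whose norm is smaller than one. The factor $\det[1-\Gamma_b\Gamma_i]$ thus has a nonzero limit and cancels from the ratio. What remains is $\exp({\rm tr}\,\hat\kappa_b-{\rm tr}\,\hat\kappa_i)=S$, as claimed.

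The decay of $J$ follows from the singularities of $S$. Under plane loading the closest ones to the real axis are the square root branch points of the factor $e^{\kappa(\pi/H,q)}$, at which the other factors are analytic and nonzero. Therefore
\begin{equation}
J\propto |y|^{-3/2}e^{-|y|/\xi_\parallel},\qquad
\sinh\frac1{2\xi_\parallel}=\sin\frac{\pi}{2H},
\end{equation}
at large $|y|$. Under line loading the burnt mode $\theta=0$ produces a cusp, $S(q)=S(0)[1+|q|+O(q^2)]$, and $S$ is smooth elsewhere. Two integrations by parts give
\begin{equation}
\frac{J(y)}{v_0}\simeq\frac{S(0)}{\int_0^\pi S(q)\,dq}\;\frac1{y^2},
\end{equation}
with no cutoff at any thickness.

Equation~(\ref{S}) also provides an independent check of the continuum theory. The difference $\kappa(\theta,q)-\kappa(\theta,0)$ decreases with $\theta$, because $\kappa$ is a concave function of the right side of Eq.~(\ref{kappa}). Hence $\ln[S(q)/S(0)]$ is an alternating sum of decreasing terms, and the limit $H\to\infty$ at fixed $qH$ can be taken term by term. In this limit $2H\ln[S(q)/S(0)]$ converges to $HF_P(q)$ or $HF_L(q)$, as given by Eqs.~(\ref{FP}) and (\ref{FL}).

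It remains to explain why an exponential cutoff was observed under line loading in Ref.~\cite{barai13}, where the crack was short. Take columns $x=0,\dots,L-1$, burnt for $x<a$, with an electrode along the edge $x=0$, $z=N$. For $2\le a\le L/2$ we show that
\begin{equation}
a/\pi\le\xi_\parallel\le2\max(a,H).
\label{bounds}
\end{equation}

Let $\Lambda_j$ and $\psi_j$ be the eigenvalues and normalized eigenvectors of the Kirchhoff matrix of the $(x,z)$ cross section, with the electrode grounded. Setting $4\sinh^2(\kappa_j/2)=\Lambda_j$ and solving along $y$, we have
\begin{equation}
g(y)=\sum_j\psi_j(a,0)^2\,\frac{e^{-\kappa_j|y|}}{\sinh\kappa_j}.
\end{equation}
The lowest eigenvector is strictly positive by the Perron--Frobenius theorem, so that $\xi_\parallel=1/\kappa_{\min}$.

For the lower bound, take the trial potential $v=\sin(\pi x/a)$ for $x\le a$ and $v=0$ beyond, independent of $z$. It vanishes on the electrode and on all the intact columns, and its Rayleigh quotient is $4\sin^2(\pi/2a)$. Thus $\kappa_{\min}\le\pi/a$.

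For the upper bound, note that the lowest eigenvalue of an intact column is $4\sin^2[\pi/(2H+2)]\ge4/(H+1)^2$. The dissipation of any potential $v$ therefore satisfies
\[
\mathcal E\ge\sum(\nabla_xv)^2+\frac4{(H+1)^2}\sum_{x\ge a}v^2 .
\]
In each layer, the Cauchy--Schwarz inequality gives $v(x)^2\le2v(x+a)^2+2a\sum(\nabla_xv)^2$ for $x<a$. Summing over $x$ and $z$, we obtain
\[
\sum v^2\le3\sum_{x\ge a}v^2+2a^2\sum(\nabla_xv)^2\le2\max(a,H)^2\,\mathcal E .
\]
Hence $\Lambda_{\min}\ge1/[2\max(a,H)^2]$, which implies $\kappa_{\min}\ge1/[2\max(a,H)]$ and completes the proof of Eq.~(\ref{bounds}). Once the crack is longer than the thickness, the cutoff under line loading is of order $a$, however thin the sample.

The same modes control the current ahead of a straight crack. Its deviation from the far field value is dominated by the lowest intact mode, whose amplitude cannot vanish because the deviation of the potential is positive by the maximum principle. The decay length is $1/\kappa(2\pi/H,0)$ for plane loading and $1/\kappa(\pi/(H+1),0)$ for line loading. For large $H$ these lengths approach $H/2\pi$ and $H/\pi$. Their asymptotic ratio is 2, while the fits of Ref.~\cite{barai13} gave about 3.

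\section{Crack front roughness}

The morphology of the front can be computed when the disorder is weak and is arranged in stripes parallel to the direction of propagation. Let the toughness be $G_0[1+\eta(y)]$, where $\eta$ is Gaussian, has zero spatial mean and has spectrum $\langle|\eta_q|^2\rangle=\Delta(q)$. We take $G_0$ to be independent of $a$, which is exact for plane loading and otherwise describes a distant load. The Griffith criterion becomes $-F\phi+Q[\phi]=\eta$. To leading order,
\begin{equation}
\langle|\phi_q|^2\rangle=\Delta(q)/F(q)^2 .
\end{equation}

For constant $\Delta$, the local slope of this spectrum defines an effective roughness exponent
\begin{equation}
\zeta(q)=qF'(q)/F(q)-1/2 .
\end{equation}
Under plane loading, convexity gives $\zeta>1/2$ at all scales, with a crossover from $1/2$ at short wavelengths to $3/2$ at long ones. With free surfaces, concavity gives $\zeta<1/2$ at all scales, and $\zeta$ tends to $1/2$ at both ends. Across the crossover, the amplitude of the spectrum drops by a factor 4 in the scalar case and 16 under tension. The thickness thus shifts the apparent exponent in opposite directions for the two types of boundary.

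The second order term makes the front non-Gaussian. Inserting $\phi_q=-\eta_q/F(q)$ in Eq.~(\ref{Qq}) and applying Wick's theorem, we find to leading order, for nonzero wavenumbers with $q_1+q_2+q_3=0$,
\begin{equation}
\langle\phi_{q_1}\phi_{q_2}\phi_{q_3}\rangle=4\mathcal A^2\,
\frac{\Delta_1\Delta_2F_3+\Delta_2\Delta_3F_1+\Delta_3\Delta_1F_2}{(F_1F_2F_3)^2},
\end{equation}
where $F_i=F(q_i)$, $\Delta_i=\Delta(q_i)$ and $\mathcal A$ is defined in Eq.~(\ref{heron}). The front is therefore skewed in the direction of propagation at every thickness. Under plane loading $F\propto q^2$ at long wavelengths and the triangle becomes flat, so that $\lambda=O(q^6)$. With free surfaces, the coupling $\lambda$ tends instead to 4 or 16 times its bulk value.

\section{Conclusions}

We have shown that the linear and quadratic response of a planar crack front in a slab of any thickness is determined by the single function in Eq.~(\ref{F}), together with the solution for the straight crack. This replaces the numerical crossover between the bulk and thin plate theories with an exact formula, and extends the nonlinear theory to the whole range between them. On the lattice, we have obtained the stress transfer function and the screening lengths that were previously extracted from fits.

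The thickness cuts off the interactions only when the outer surfaces are clamped. For free surfaces and long cracks, the interactions remain long ranged and become stronger. On this basis we expect plates loaded along an edge to stay in the long-range depinning class \cite{rosso02} on scales between the thickness and the crack length, and clamped samples to cross over to short-range behavior. This is only an expectation, since we have not derived depinning exponents or avalanche distributions. Our results are also restricted to cracks on the middle plane. For elastic plates of unequal thickness the fracture modes are coupled, and the factorization becomes a matrix problem that we have not solved.

\begin{thebibliography}{99}

\bibitem{alava06} M. J. Alava, P. K. V. V. Nukala, and S. Zapperi, Adv. Phys. \textbf{55}, 349 (2006).

\bibitem{rice85} J. R. Rice, J. Appl. Mech. \textbf{52}, 571 (1985).

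\bibitem{gao89} H. Gao and J. R. Rice, J. Appl. Mech. \textbf{56}, 828 (1989).

\bibitem{ramanathan97} S. Ramanathan and D. S. Fisher, Phys. Rev. Lett. \textbf{79}, 877 (1997).

\bibitem{rosso02} A. Rosso and W. Krauth, Phys. Rev. E \textbf{65}, 025101(R) (2002).

\bibitem{addabedia06} M. Adda-Bedia, E. Katzav, and D. Vandembroucq, Phys. Rev. E \textbf{73}, 035106(R) (2006).

\bibitem{leblond12} J.-B. Leblond, S. Patinet, J. Frelat, and V. Lazarus, Eng. Fract. Mech. \textbf{90}, 129 (2012).

\bibitem{vasoya13} M. Vasoya, J.-B. Leblond, and L. Ponson, Int. J. Solids Struct. \textbf{50}, 371 (2013).

\bibitem{kolvin24} I. Kolvin and M. Adda-Bedia, arXiv:2404.18633 (2024).

\bibitem{patinet13} S. Patinet, L. Alzate, E. Barthel, D. Dalmas, D. Vandembroucq, and V. Lazarus, J. Mech. Phys. Solids \textbf{61}, 311 (2013).

\bibitem{legrand11} L. Legrand, S. Patinet, J.-B. Leblond, J. Frelat, V. Lazarus, and D. Vandembroucq, Int. J. Fract. \textbf{170}, 67 (2011).

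\bibitem{vasoya16} M. Vasoya, A. B. Unni, J.-B. Leblond, V. Lazarus, and L. Ponson, J. Mech. Phys. Solids \textbf{89}, 211 (2016).

\bibitem{xia12} S. Xia, L. Ponson, G. Ravichandran, and K. Bhattacharya, Phys. Rev. Lett. \textbf{108}, 196101 (2012).

\bibitem{ponson26} L. Ponson, arXiv:2609.15417 (2026).

\bibitem{patinet11} S. Patinet, J. Frelat, V. Lazarus, and D. Vandembroucq, M\'ecanique \& Industries \textbf{12}, 199 (2011).

\bibitem{addabedia06b} M. Adda-Bedia and L. Mahadevan, Proc. R. Soc. A \textbf{462}, 3233 (2006).

\bibitem{zapperi00} S. Zapperi, H. J. Herrmann, and S. Roux, Eur. Phys. J. B \textbf{17}, 131 (2000).

\bibitem{zaiser09} M. Zaiser, P. Moretti, A. Konstantinidis, and E. C. Aifantis, arXiv:0905.3129 (2009).

\bibitem{barai13} P. Barai, P. K. V. V. Nukala, M. J. Alava, and S. Zapperi, Phys. Rev. E \textbf{88}, 042411 (2013).

\bibitem{norris07} A. N. Norris and I. D. Abrahams, J. Eng. Math. \textbf{59}, 399 (2007).

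\bibitem{fichter83} W. B. Fichter, Int. J. Fract. \textbf{22}, 133 (1983).

\bibitem{middleton92} A. A. Middleton, Phys. Rev. Lett. \textbf{68}, 670 (1992).

\end{thebibliography}

\end{document}
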